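\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sA}{\mathcal A}
\newcommand{\sG}{\mathcal G}
\newcommand{\sO}{\mathcal O}
\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Db}{\mathrm{D^b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\gen}{gen}

\begin{document}

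\title[Cyclic covers and categorical Torelli]{Cyclic covers: Jacobian rings and categorical Torelli theorems in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth Fano variety of dimension at least three which is a cyclic cover of a weighted projective space. We show that $X$ is determined within its family by its Kuznetsov component, unless it is a cubic fourfold or a quartic double fivefold. We make no generality assumption, and equivalences need not commute with the covering group. The statement fails for cyclic cubic fourfolds, and we leave it open for quartic double fivefolds.

We also prove the categorical Torelli theorem for every smooth Fano weighted hypersurface of dimension at least three whose degree does not divide its index.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DJR}, Dell, Jacovskis and Rota study Kuznetsov components of cyclic covers, continuing work of Kuznetsov and Perry \cite{KP}. They decompose the equivariant Kuznetsov component and extract from it the Hodge structure of the branch divisor. This leads them to \emph{categorical Torelli theorems}, which recover a variety from its Kuznetsov component. They obtain one for very general sextic double solids. They obtain another for very general Veronese double cones, for equivalences commuting with the covering involution \cite[Theorems 1.4 and 1.5]{DJR}.

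In this paper we treat covers of arbitrary degree and dimension. Let $Y$ be a weighted projective space whose weights add up to $m$. Let $X\to Y$ be the $n$-fold cyclic cover branched along a divisor $\{f=0\}\in|\sO_Y(nd)|$. Then $X$ is the weighted hypersurface $t^n=f$ of degree $D=nd$, and it is Fano when $M=m-(n-1)d$ is positive. Its Kuznetsov component is
\[
\sA_X=\langle \sO_X,\dots,\sO_X(M-1)\rangle^\perp\subset\Db(X).
\]
We say that two weighted hypersurfaces have the \emph{same type} if they have the same weights and the same degree.

\begin{theorem}[= Theorem \ref{thm:cyclic}]\label{intro:cyclic}
Let $X$ be a smooth Fano variety of dimension at least $3$ which is a cyclic cover of a weighted projective space. Assume that $X$ is neither a cubic fourfold nor a double cover of $\bP^5$ branched in a quartic. If $X'$ is a smooth weighted hypersurface of the same type and there is a Fourier--Mukai type equivalence $\sA_X\simeq\sA_{X'}$, then $X\simeq X'$.
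\end{theorem}

In particular there is no exception in the range $0<M<d$ of \cite{DJR}. Outside the range $D\mid M$, in which $\sA_X$ is a Calabi--Yau category, we do not need $X$ to be a cover.

\begin{theorem}[= Theorem \ref{thm:nonCY}]\label{intro:nonCY}
Let $X,X'$ be smooth Fano weighted hypersurfaces of the same type, of dimension at least $3$, degree $D$ and index $M$. If $D\nmid M$, then a Fourier--Mukai type equivalence $\sA_X\simeq\sA_{X'}$ implies $X\simeq X'$.
\end{theorem}

About the two excluded families we prove the following.

\begin{proposition}[= Propositions \ref{prop:cubic} and \ref{prop:fivefold}]\leavevmode
\begin{enumerate}
\item There are arbitrarily large sets of pairwise non-isomorphic smooth cyclic cubic fourfolds with Fourier--Mukai equivalent Kuznetsov components.
\item The conclusion of Theorem \ref{intro:cyclic} holds for all smooth quartic double fivefolds if the equivalence commutes with the covering involutions.
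\end{enumerate}
\end{proposition}

So exactly one family of smooth Fano cyclic covers of weighted projective spaces, in dimension at least $3$, is left undecided.

\begin{question}
Does $\sA_X$ alone determine a smooth quartic double fivefold?
\end{question}

The proofs start from the known fact that $\sA_X$ remembers the part of the Jacobian ring $J$ in degrees divisible by $e=\gcd(D,M)$. The problem is to recover $J$ from this Veronese subring, and we reduce it to recovering the linear forms. For $e<D$ we do this by showing that a certain matrix of polynomials has rank one. For $e=D$ we show that two Jacobian rings with the same Veronese subring have, up to errors in low degrees, the same cotangent complex. We then compare the symmetric and exterior squares of this complex.

\subsection{Related works}
The link between Kuznetsov components and Jacobian rings comes from \cite{BFK} and \cite{HR}. Lin and Zhang \cite{LZ23} used the Serre functor to prove categorical Torelli when $e=1$; see also \cite{Lin}. This includes all sextic double solids.

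The closest work is that of Lin, Rennemo and Zhang \cite{LRZ}, from which we take the passage from $\sA_X$ to the Veronese subring. They prove categorical Torelli for all Veronese double cones and for a series of generalizations, and for hypersurfaces in ordinary projective space with $D\nmid M$ other than quartics in $\bP^{4k+1}$. They also treat hypersurfaces of degree $nd$ in $\bP(1,\dots,1,d)$ when, among other conditions, $e$ is a proper divisor of $d$. They ask whether the Veronese subring determines $J$ in general. Lin and Zhang \cite{LZ26} settle the remaining quartics, and also ordinary hypersurfaces with $D\mid M$ when $D$ is sufficiently large, using \cite{Voi}. They record an observation of D.~Wu that categorical Torelli holds for cubics of dimension $3k-2\ge7$ which are Sebastiani--Thom sums; this contains the cubic cases of Proposition \ref{prop:low}. The failure of categorical Torelli for cubic fourfolds, without the cyclic condition, is shown in \cite{Per}.

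Examples covered here and not by these results are sextic double fourfolds, which lie in the range $0<M<d$, del Pezzo fourfolds of degree one, and the Calabi--Yau cases of Theorem \ref{intro:cyclic} with $d\ge2$.

Our lifting criterion is a variant of Donagi's symmetrizer construction, and the use of quadratic relations to find the linear forms also goes back to him \cite{Don}. Subtracting an exterior square from a symmetric square is the second Adams operation, used for finite length homology in \cite{Wal}.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects facts on weighted hypersurfaces and their Kuznetsov components. Section \ref{sec:linear} contains the lifting criterion and the algebra for $e<D$. Section \ref{sec:cotangent} treats $e=D$. The Torelli theorems are deduced in Section \ref{sec:torelli}.

\subsection*{Notation and conventions}
The ground field is $\bC$, and weighted projective spaces are stacks. An equivalence $\sA_X\to\sA_{X'}$ is of \emph{Fourier--Mukai type} if its composition with the projection from $\Db(X)$ and the inclusion in $\Db(X')$ is a Fourier--Mukai functor. Complexes of modules are indexed homologically, and ``degree'' alone means internal degree. Objects attached to $X'$ carry a prime.

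\section{Preliminaries on weighted hypersurfaces}\label{sec:prelim}

\subsection{Setup}\label{ssec:setup}

\begin{definition}
A \emph{smooth Fano weighted hypersurface} is a hypersurface $X=\{F=0\}\subset\bP(w)$ of degree $D$ which is a smooth variety (so it has no stacky points), with $\dim X\ge3$ and with \emph{index} $M=\sum w_i-D>0$.
\end{definition}

The weights are pairwise coprime, since otherwise $X$ would meet a line of stacky points. If $w_i>1$, the $i$-th coordinate point is not on $X$. So $F$ contains a pure power of that variable and $w_i\mid D$. If $D$ equals a weight, or if $D=2$, then all such hypersurfaces of a given type are isomorphic. We exclude these cases.

At most one weight equals $D/2$. If there is one, we complete the square and write $F=t^2+W$; otherwise we put $W=F$. Thus $W$ has an isolated singularity and lies in
\[
S=\bC[z_1,\dots,z_{N+r}]=\bC[x_1,\dots,x_N,y_1,\dots,y_r],\qquad \deg x_i=1,\quad \deg y_j\ge2,
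\]
where $a_i=\deg z_i\le D/3$. We put $a=\max a_i$, $P=\bC[x_1,\dots,x_N]$, $\fm=(x_1,\dots,x_N)\subset P$, and
\[
\sigma=\sum_i(D-2a_i)=D\dim X-2M,\qquad \eta=r(D-1)-\sum_j\deg y_j.
\]
Let $b_1,\dots,b_s$ be all the weights $w_i>1$, including $D/2$ if it occurs. For $s\ge2$ we have $\sum b_j\le b_1+b_2\cdots b_s\le\frac12b_1\cdots b_s+2$. Hence for every $s$
\begin{equation}\label{eq:weights}
\sum b_j\le D/2+2,\qquad \sum(b_j-1)\le D/2.
\end{equation}

\begin{lemma}\label{lem:num}\leavevmode
\begin{enumerate}
\item $N\ge\max(3,\,D/2-2+M)$.
\item $N(D-2)>2D$, unless $X$ is a cubic threefold, a cubic fourfold, a quartic double solid or a Veronese double cone.
\item $\sigma-\eta\ge2D-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $N=D+M-\sum b_j$ and $N+s\ge5$, and $s\ge3$ forces $D\ge30$. This gives (1). For $D\ge7$, (2) follows from $N\ge3$. For $D=3,4,5,6$ we have $s\le0,1,0,2$ respectively, and $N+s\ge5$ leaves the four listed cases.

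For (3), note that $\sigma-\eta=N(D-2)-\sum(\deg y_j-1)$. If $r=0$, use (2) and check the exceptions directly. If $r\ge1$ and $D=6$, the value is $4N-1\ge11$. Otherwise $D\ge8$ and $N\ge4$, and the value is at least $4(D-2)-D/2\geq 2D-1$.
\end{proof}

\subsection{Jacobian rings}
Let $g_i=\partial W/\partial z_i$, $I=(g_1,\dots,g_{N+r})$ and $J=S/I$. This is also the Jacobian ring of $F$. It is an Artinian complete intersection, so $J\simeq\Hom_\bC(J,\bC)(-\sigma)$. For $e\mid D$ we write $J^{(e)}=\bigoplus_kJ_{ke}$.

\begin{lemma}\label{lem:koszul}
The Koszul homology $H_p(x;J)=\Tor^P_p(\bC,J)$ lies in degrees at most $\eta+p(D-1)$. Dually, $\Ext^p_P(\bC,J)_k=0$ for $k<\sigma-\eta-p(D-1)$.
\end{lemma}

\begin{proof}
These Tor groups are the homology of the Koszul complex $K$ of the $g_i$ over $\bC[y]$. They have finite length. By the local cohomology spectral sequence, $H_p(K)$ is a subquotient of $H^r_{(y)}(K_{p+r})$, which lies in degrees at most $(p+r)(D-1)-\sum\deg y_j$. Finally, $\Ext^p_P(\bC,J)_k$ is dual to $\Tor_p^P(\bC,J)_{\sigma-k}$.
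\end{proof}

We also need the graded Mather--Yau theorem (cf.\ \cite[Proposition 1.1]{Don}), and recall its proof.

\begin{lemma}\label{lem:MY}
If a graded automorphism of $S$ takes $I$ to $I'$, then $X\simeq X'$.
\end{lemma}

\begin{proof}
We may assume $I=I'$. The tangent space at $W$ to the orbit of the group of graded automorphisms is $I_D$. At any point of the line through $W$ and $W'$ the tangent space to the orbit is contained in $I_D$. Equality therefore holds on a Zariski open subset of the line containing $W$ and $W'$. By Euler's formula $W'-W\in I_D$. So this connected subset is everywhere tangent to orbits of constant dimension, and it lies in one orbit.
\end{proof}

\subsection{Equivalences of Fourier--Mukai type and Veronese subrings}
We use the following results of Orlov \cite{Orl} and Ballard--Favero--Katzarkov \cite[Theorems 5.39 and 6.13]{BFK}, in the form recalled in \cite[Sections 2 and 3]{LRZ}.

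The dg category $\sA_X$ is equivalent to that of graded matrix factorizations of $F$. The grading shift satisfies $(D)\simeq[2]$, and the Serre functor is $(-M)[\dim X]$. For $g\in\mu_D$, let $I_g=\{i\mid g^{w_i}\ne1\}$ and let $F_g$ be the restriction of $F$ to the subspace fixed by $g$. The space $H_k$ of morphisms of bimodules from the identity to $(k)$ is
\begin{equation}\label{eq:BFK}
H_k=\bigoplus_{g\in\mu_D,\ |I_g|\text{ even}}\Jac(F_g)_{k-\sum_{i\in I_g}(D/2-w_i)}.
\end{equation}
The summands with $g=1$ form a subalgebra isomorphic to $J$.

\begin{proposition}[cf.\ \cite{LRZ}]\label{prop:cat}
Let $X,X'$ be of the same type, not cubic fourfolds, and let $e=\gcd(D,M)$. Suppose there is a Fourier--Mukai type equivalence $\sA_X\simeq\sA_{X'}$.
\begin{enumerate}
\item The subalgebras of $J^{(e)}$ and $J'^{(e)}$ generated in degrees at most $D$ are isomorphic as graded algebras.
\item If $e=D$ and neither $J^{(D)}$ nor $J'^{(D)}$ has a minimal generator of degree $\sigma/2$, then $J^{(D)}\simeq J'^{(D)}$.
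\end{enumerate}
\end{proposition}

\begin{proof}
The equivalence lifts to the dg enhancements \cite[Lemma 4.3]{DJR}, so it commutes with the Serre bimodules and with shifts. The functor $(e)$ is a shift of a power of the Serre functor, with exponents depending only on the type. We get a graded algebra isomorphism $\bigoplus_kH_{ke}\simeq\bigoplus_kH'_{ke}$.

An element $g\ne1$ moves all variables of weight one and fixes at most one variable. By \eqref{eq:BFK}, it contributes to $H_k$ only if $k\ge N(D-2)/2$ and $|k-\sigma/2|<D/2$. If $N(D-2)>2D$, then $H_k=J_k$ for $k\le D$, which proves (1). For the three threefolds in Lemma \ref{lem:num}(2) we have $H_e=J_e$, and this space generates $J^{(e)}$. If $e=D$, then $D\mid\sigma$, so $H_{kD}=J_{kD}$ unless $kD=\sigma/2$. This proves (2).
\end{proof}

\section{Veronese subrings and linear forms}\label{sec:linear}

In this section $e$ is any divisor of $D$. We fix graded subalgebras $A\subset J^{(e)}$ and $A'\subset J'^{(e)}$ containing all elements of these rings of degree at most $D$, and a graded isomorphism $\psi\colon A\to A'$.

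\subsection{A lifting criterion}

\begin{proposition}\label{prop:lift}
Assume $\sigma-\eta\ge\max(2D-1,D+e)$. Suppose there is a linear isomorphism $\alpha\colon J_1\to J'_1$ such that
\begin{equation}\label{eq:star}
\alpha(u)\,\psi(vq)=\alpha(v)\,\psi(uq)\qquad\text{for all }u,v\in P_1,\ q\in P_{e-1}.
\end{equation}
Then a graded automorphism of $S$ takes $I$ to $I'$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:koszul} has two consequences.
\begin{itemize}
\item[(a)] If $k+j\le D+e$, then no non-zero element of $J'_k$ is killed by $P_j$.
\item[(b)] If $k+j\le D$, then a linear map $\phi\colon P_j\to J'_{k+j}$ with $u\phi(vq)=v\phi(uq)$ for $u,v\in P_1$, $q\in P_{j-1}$ is multiplication by a unique element of $J'_k$.
\end{itemize}
For (b), the relations say that $\phi$ defines a $P$-linear map $\fm^j\to J'$ of degree $k$, and $\Ext^p_P(P/\fm^j,J')_k=0$ for $p=0,1$.

Change the coordinates $x_i$ in $J'$ so that $\alpha$ is the identity. By \eqref{eq:star} and (b), $\psi$ is multiplication by a constant on $P_e$. The constant is non-zero, as $\psi$ is injective. After rescaling the $x_i$, we have $\psi(p)=p$ for $p\in P_e$.

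For $0\le k\le D$, let $j(k)\in[0,e-1]$ be such that $e\mid k+j(k)$. Given $h\in J_k$, consider the map $p\mapsto\psi(ph)$ on $P_{j(k)}$. It satisfies the relations in (b). Indeed, for $p'\in P_{e-1}$ the element $p'u\,\psi(vqh)=\psi(p'uvqh)$ is symmetric in $u,v$, and we can cancel $p'$ by (a). So there is a unique $\varphi(h)\in J'_k$ with
\[
p\,\varphi(h)=\psi(ph)\qquad\text{for all }p\in P_{j(k)}.
\]
The same equality then holds for $p\in P_{j(k)+e}$. If $h\in J_k$, $h'\in J_l$ and $k+l\le D$, it follows that $P_{j(k)+j(l)}$ kills $\varphi(h)\varphi(h')-\varphi(hh')$. This element vanishes by (a). Also $\varphi$ is injective, by (a) applied to $J$, and hence bijective in each degree $k\le D$.

The rings $S$, $J$ and $J'$ agree in degrees at most $a$. So $z_i\mapsto\varphi(z_i)$ defines a graded automorphism of $S$, which induces $\varphi$ in degrees at most $D$. The ideals $I$ and $I'$ are generated in these degrees, so it takes $I$ to $I'$.
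\end{proof}

\subsection{Proper divisors of the degree}

\begin{lemma}\label{lem:wedge}
Let $Q$ be a finite dimensional vector space, and let $\beta\in Q^*\otimes S$ define an injective map $Q\to S$. If $0\ne\omega\in\Lambda^pQ^*\otimes S_k$ and $\beta\wedge\omega=0$, then $\dim Q\le p\dim S_k$.
\end{lemma}

\begin{proof}
Choose $q_1,\dots,q_p$ with $\omega(q_1,\dots,q_p)\ne0$. For $q\in Q$ we have
\[
\beta(q)\,\omega(q_1,\dots,q_p)=\sum_i\pm\beta(q_i)\,\omega(q,q_1,\dots,\widehat{q_i},\dots,q_p).
\]
So $q$ is determined by the $p$ elements $\omega(q,q_1,\dots,\widehat{q_i},\dots,q_p)$ of $S_k$.
\end{proof}

\begin{proposition}\label{prop:proper}
Suppose $e<D$. If $e=D/2$, suppose also that $N\ge\max(4,D-2)$. Then a graded automorphism of $S$ takes $I$ to $I'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:num}(3) and Proposition \ref{prop:lift}, it is enough to find $\alpha$. For $e=1$ take $\alpha=\psi$. Assume $e\ge2$, so that $D\geq4$. Since $e\le D/2$, we have $J_e=J'_e=S_e$. Put $Q=S_{e-1}$, and for $u\in P_1$ define $\beta_u\in Q^*\otimes S_e$ by $\beta_u(q)=\psi(uq)$. It is injective on $Q$ when $u\ne0$. Let $\rho$ be the rank of the vectors $\beta_u$ over the fraction field of $S$.

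It suffices to show that $\rho=1$. In that case unique factorization gives $\psi(uq)=\alpha(u)\gamma(q)$, with injective linear maps $\alpha\colon P_1\to S_k$ and $\gamma\colon S_{e-1}\to S_{e-k}$. As $\dim S_j$ is strictly increasing, $k=1$, and \eqref{eq:star} follows.

We have $\dim S_{j+1}\ge\frac{N+j}{j+1}\dim S_j$, because $S$ is a free $P$-module generated in non-negative degrees. If $e=D/2$, then $N>e$, and so
\begin{equation}\label{eq:growth}
\dim S_{j+1}>2\dim S_j\qquad\text{for }0\le j\le e-2.
\end{equation}

\emph{Step 1.} Fix non-zero $u,v\in P_1$. As $\psi$ is multiplicative, $\beta_u\wedge\beta_v$ vanishes modulo $I'$. So
\[
\beta_u\wedge\beta_v=\sum_ig'_ih_i,\qquad h_i\in\Lambda^2Q^*\otimes S_{2e-D+a_i}.
\]
The $h_i$ are unique, since the $g'_i$ have no syzygy in degree at most $D$. We claim that $\beta\wedge h_i=0$ for $\beta\in\{\beta_u,\beta_v\}$.

We have $\sum g'_i\,\beta\wedge h_i=0$. The Koszul complex of the $g'_i$ is exact, so $\beta\wedge h_i=\sum_jg'_jc_{ij}$ with $c_{ij}=-c_{ji}\in\Lambda^3Q^*\otimes S_k$, where $k=3e-2D+a_i+a_j$. If $e\le D/3$, then $k<0$ and the claim holds.

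Let $e=D/2$. Wedging with $\beta$ again shows that $(\beta\wedge c_{ij})$ is a Koszul $2$-cycle of degree $2D$. Any three of the $a_i$ have sum less than $D$, so there is no $3$-chain of that degree. Hence $\beta\wedge c_{ij}=0$. For $i\ne j$ we have $k\le0$ if $D\le8$, and $k\le e/3\le e-3$ if $D\ge10$. In both cases $\dim Q>3\dim S_k$, by $N\ge4$ or by \eqref{eq:growth}. Lemma \ref{lem:wedge} gives $c_{ij}=0$, which proves the claim.

\emph{Step 2.} Apply Lemma \ref{lem:wedge} to $h_i$. If $e\le D/3$, the coefficients of $h_i$ have degree at most $0$ and $\dim Q\ge3$, so $h_i=0$. If $e=D/2$, then \eqref{eq:growth} gives $h_i=0$ whenever $a_i\le e-2$. Thus $\rho=1$, except possibly when $(D,e)=(4,2)$ or $(6,3)$.

In these two cases only the $g'_i$ of degree $e+1$ can occur. Call a form \emph{primitive} if its coefficients have no common factor. By Step 1, every non-zero $h_i$ is proportional to $\beta_u\wedge\beta_v$ over the fraction field. It is primitive, by Lemma \ref{lem:wedge} and \eqref{eq:growth}. So the $h_i$ are proportional over $\bC$, and every non-zero $\beta_u\wedge\beta_v$ has the form
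\begin{equation}\label{eq:gh}
\beta_u\wedge\beta_v=g\,h,\qquad g\in I'_{e+1},\quad h\text{ primitive}.
\end{equation}

\emph{Step 3.} Suppose $\rho=2$. Then $h$ can be chosen independent of $u,v$, and $g=\sum g'_i\gamma_i(u,v)$ for alternating forms $\gamma_i$ with values in $\bC$. For linearly independent $u,v,w\in P_1$, Cramer's rule gives
\[
\sum_ig'_i\bigl(\gamma_i(v,w)\beta_u-\gamma_i(u,w)\beta_v+\gamma_i(u,v)\beta_w\bigr)=0.
\]
The $g'_i$ here have degree $e+1$ and the brackets have degree $e$, so each bracket vanishes. Hence all $\gamma_i$ vanish, a contradiction.

Suppose $\rho\ge3$. Choose a basis of $P_1$ such that any three of the corresponding $\beta_u$ are independent over the fraction field. For basis vectors $u,v,w$, write $\beta_u\wedge\beta_v=gh$ and $\beta_u\wedge\beta_w=\tilde g\tilde h$. By \eqref{eq:gh} for $\beta_u\wedge\beta_{v+w}$ and the uniqueness of the $h_i$, the tensor $g\otimes h+\tilde g\otimes\tilde h$ has rank one. As $h,\tilde h$ are not proportional, $g,\tilde g$ are. So a single $g$ of degree $e+1$ divides all $2\times2$ minors of the matrix $(\beta_u(q))$.

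The entries of this matrix span $\psi(P_1S_{e-1})=S_e$, so they are coprime. The Smith normal form at each prime factor of $g$ shows that $g^{\rho-1}$ divides all $\rho\times\rho$ minors. A non-zero wedge of $\rho$ of the $\beta_u$ is therefore $g^{\rho-1}\omega$, where $\omega$ has coefficients of degree $e+1-\rho$. Since $\dim Q>e+1$, Lemma \ref{lem:wedge} shows that $\omega$ is not a polynomial multiple of a constant form. This forces $e=\rho=3$ and $\omega$ primitive. Then all triple wedges are proportional over $\bC$. Cramer's rule gives a $\bC$-linear relation among the $\beta_u$ for four basis vectors $u$, a contradiction.
\end{proof}

\section{Cotangent complexes of Veronese subrings}\label{sec:cotangent}

\subsection{Setup}
We turn to $e=D$ and put $A=J^{(D)}$. All tensor products in this section are derived. We write $J^{[k]}$ for the part of $J$ in degrees congruent to $k$ modulo $D$, and $C^\flat$ for the part of a graded complex $C$ in degrees divisible by $D$. The cotangent complex of $J$ is the two-term complex
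\[
L=\Bigl[\,\bigoplus_iJ(a_i-D)\xrightarrow{\ (h_{ij})\ }\bigoplus_jJ(-a_j)\Bigr],\qquad h_{ij}=\frac{\partial^2W}{\partial z_i\partial z_j},
\]
in homological degrees $1$ and $0$. That of $A$ is denoted $L_A$.

Let $\ell$ be the top degree of $J/\fm J$. Then $\ell\le\eta$ by Lemma \ref{lem:koszul}. If $r=1$, then $\ell\le D-2a$, since $W$ contains a power of $y_1$. Put
\[
\kappa=\max(D,\eta+a),\qquad
\lambda=\begin{cases}D&\text{if }r=0\text{ or }D=6,\\ D+\kappa&\text{otherwise.}\end{cases}
\]
In all cases $\eta<\kappa\le\lambda$. When $\lambda=D$ we have $\ell\le2$.

\begin{lemma}\label{lem:factor}
If $j\ge\ell+a-1$, then $J_j=J_kJ_{j-k}$ for $0\le k\le j$.
\end{lemma}

\begin{proof}
As a $P$-module, $J$ is generated by monomials in $y$ of degree at most $\ell$. So $J_j$ is spanned by monomials of degree at least $a-1$ in $x$. Such a monomial has divisors of all degrees up to $j$.
\end{proof}

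For a homologically bounded below complex $C$ of graded $A$-modules, define
\[
\tp C=\sup\{j-p\lambda\mid H_p(C)_j\ne0\},\qquad \gen C=\tp(C\otimes_A\bC).
\]
A minimal free resolution of $C'$ shows that
\begin{equation}\label{eq:top}
\tp(C\otimes_AC')\le\tp C+\gen C'.
\end{equation}

\subsection{Degree bounds}

\begin{lemma}\label{lem:cone}
The cone $C_k$ of the multiplication $J\otimes_AJ^{[k]}\to J$ satisfies $\tp C_k<\lambda$. Moreover, $\gen J\le\lambda+a-1$.
\end{lemma}

\begin{proof}
As $J^{[0]}=A$, we may assume $0<k<D$. Call a degree \emph{forbidden} if it is congruent to $k$ modulo $D$. The map is an isomorphism in forbidden degrees, so the $J$-modules $H_p=H_p(C_k)$ vanish there. On the other hand, $\bC\otimes_JC_k$ is the cone of $\bC\otimes_AJ^{[k]}\to\bC$. So $\Tor^J_p(\bC,C_k)$ lies in forbidden degrees for $p\ge1$. Consider the spectral sequence
\begin{equation}\label{eq:ss}
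\Tor^J_i(\bC,H_q)\Rightarrow\Tor^J_{i+q}(\bC,C_k).
\end{equation}
For $p\ge1$, the term $\Tor_0^J(\bC,H_p)$ must be killed by differentials from the terms $\Tor^J_{p-q+1}(\bC,H_q)$ with $q<p$. By Tate's resolution \cite{Tat}, $\Tor^J_i(\bC,\bC)$ lies in degrees at most $a$ for $i=1$, and at most $i(D-1)/2\le(i-1)(D-1)$ for $i\ge2$. Let $u_q$ be the top degree of $H_q$. We find that $H_0$ is generated in degree $0$, and that for $p\geq 1$ the module $H_p$ is generated in degrees at most
\[
\max_{q<p}\bigl(u_q+(p-q)(D-1)\bigr).
\]

Suppose $\lambda=D+\kappa$. By Lemma \ref{lem:factor}, multiplication by an element of degree at least $\kappa$ factors through a forbidden degree, so it kills $H_p$. If $u_q<(q+1)\lambda$ for $q<p$, then $H_p$ is generated in degrees less than $p\lambda+D$. Hence $u_p<(p+1)\lambda$.

Suppose $\lambda=D$, so that $J$ is generated over $P$ in degrees at most $2$. Let $f=k+pD$. An element of $H_p$ of degree at most $f-2$ generates a submodule which is generated over $P$ in degrees at most $f$. As $f$ is forbidden, this submodule vanishes in degrees at least $f$. An element of degree $f-1$ is killed by $\fm$, so it generates a submodule in degrees at most $f+1$. By induction, $u_p\le k+pD-1$ if $k\ge2$, and $u_p\le pD+2$ if $k=1$. Both bounds are less than $(p+1)D$.

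Finally, $\Tor^A_p(\bC,J^{[k]})=\Tor^J_{p+1}(\bC,C_k)$, and only the terms of \eqref{eq:ss} with $i\ge1$ contribute to it. They lie in degrees at most $(p+2-i)\lambda-1+a+(i-1)\lambda=(p+1)\lambda+a-1$.
\end{proof}

\begin{lemma}\label{lem:K}
The cone $K$ of the natural map $L_A\to L^\flat$ satisfies $\tp K<2\lambda$.
\end{lemma}

\begin{proof}
In characteristic zero, $H_{p-1}$ of the cotangent complex is a functorial direct summand of the Hochschild homology $\HH_p$ \cite[Sections 3.5 and 4.5]{Lod}. So it suffices to show that the cone of the map of Hochschild complexes $\HH(A)\to\HH(J)^\flat$ has $\tp<\lambda$.

Let $T$ be Tate's resolution of $J$ over $J\otimes J$. It has exterior variables with differentials $z_i\otimes1-1\otimes z_i$, and divided power variables of homological degree $2$ and degree $D-a_i$. So $T_p$ is generated in degrees at most $pD$. Let $\mu_D$ act on $J$ through the grading. Inducing $T$ from the diagonal subgroup to $\mu_D\times\mu_D$ gives an equivariant free resolution $\widetilde T$ of $\bigoplus_{g\in\mu_D}{}_gJ$, where ${}_gJ$ is the diagonal bimodule twisted by $g$.

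The invariants of $\widetilde T$ resolve the $A$-bimodule $A$. Their $p$-th term is a sum of modules $(J^{[k]}\otimes J^{[l]})(-j)$ with $j\le pD$ and $D\mid k+l+j$. On such a term, the map
\[
\HH(A)=\widetilde T^{\mu_D\times\mu_D}\otimes_{A\otimes A}A\longrightarrow(\widetilde T\otimes_{J\otimes J}J)^\flat=\bigoplus_g\HH(J,{}_gJ)^\flat
\]
is the multiplication $J^{[k]}\otimes_AJ^{[l]}\to J^{[k+l]}$, twisted by $-j$. By Lemma \ref{lem:cone}, the cone of the whole map has $\tp<\lambda$. Its component at $g=1$ is the natural map.

For $g\ne1$, the complex $\HH(J,{}_gJ)=T\otimes_{J\otimes J}{}_gJ$ contains the Koszul complex of $x$ on $J$. It is filtered by copies of this Koszul complex, shifted by $[p](-j)$ with $j\le pD$. By Lemma \ref{lem:koszul} it has $\tp\le\eta<\lambda$. The lemma follows.
\end{proof}

\subsection{Comparing two Jacobian rings}
For the rest of this section we assume
\begin{equation}\label{eq:large}
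D\mid\sigma,\qquad\sigma\ge6\lambda-D.
\end{equation}
In particular $\sigma\ge5\lambda$. We suppose given a graded isomorphism $J^{(D)}\simeq J'^{(D)}$, and identify both rings with $A$. Put
\[
\sG=J\otimes_AJ'^{[-1]},\qquad G_p(k)=H_p(\sG)_{\sigma-1+k}.
\]
The spaces $G_p(k)$ are finite dimensional. For a complex $E$ of graded $J$-modules, $E\otimes_J\sG$ agrees with $E^\flat\otimes_AJ'$ in degrees congruent to $-1$. In particular
\begin{equation}\label{eq:pure}
G_0(0)=J'_{\sigma-1},\qquad G_p(D)=0\quad\text{for all }p.
\end{equation}

\begin{lemma}\label{lem:compare}\leavevmode
\begin{enumerate}
\item $H_p(L\otimes_JL\otimes_J\sG)_{\sigma+2D-1}=0$ for $p\le3$.
\item There is a cycle $\theta=(\theta_i)\in L_1$, with $\theta_i\in J_{a_i}$, such that multiplication by $\theta$ is an isomorphism $G_0(0)\to H_1(L\otimes_J\sG)_{\sigma+D-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $L^\flat\simeq L'^\flat$ in the derived category of graded $A$-modules. Since $J'$ is Gorenstein, $\Ext^p_A(K,J'(-k)^\flat)_0$ is dual to $H_p(K\otimes_AJ')_{\sigma+k}$. By \eqref{eq:top} and Lemmas \ref{lem:cone} and \ref{lem:K}, $\tp(K\otimes_AJ')\le3\lambda+a-2$. So these groups vanish for $k=a_i$, $p\le1$ and for $k=D-a_i$, $p\le2$. Hence $\Hom(K,L'^\flat)=\Hom(K,L'^\flat[1])=0$, and $L_A\to L'^\flat$ factors uniquely through $L^\flat$. The same holds with either of $J,J'$ in either role. By uniqueness, the resulting maps between $L^\flat$ and $L'^\flat$ are mutually inverse.

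Let $C$ be the cone of $L^\flat\otimes_AJ\to L$. Lemma \ref{lem:cone} gives
\[
\tp C\le\lambda+a-1,\qquad \tp(C\otimes_JL)\le\lambda+2a-1,\qquad \gen L^\flat\le\lambda+2a-1,
\]
and likewise for $J'$. Consider the maps
\[
(L\otimes_JL)^\flat\otimes_AJ'\longleftarrow L^\flat\otimes_AL^\flat\otimes_AJ'\simeq L'^\flat\otimes_AL'^\flat\otimes_AJ'\longrightarrow L'\otimes_{J'}L'.
\]
The cone of the left one is $(C\otimes_JL)^\flat\otimes_AJ'$. The cone of the right one is an extension of $C'\otimes_{J'}L'$ by $L'^\flat\otimes_AC'$. Both cones have $\tp\le2\lambda+3a-2\le2\lambda+D-2$. As $\sigma+2D-1\ge6\lambda+D-1$, their homology $H_p$ vanishes in degree $\sigma+2D-1$ for $p\le4$. The complex $L'\otimes L'$ is zero in that degree, because it is generated in degrees at most $2D-2$. This proves (1).

Similarly, $L'^\flat\otimes_AJ'\to L'$ is an isomorphism on $H_1$ in degree $\sigma+D-1$. In that degree $L'$ reduces to $(J'_\sigma)^N$, placed in homological degree $1$. By Euler's formula, $(a_iz_i)$ is a cycle of degree $D$ in $L'_1$. Multiplication by it is the map $J'_{\sigma-1}\to(J'_\sigma)^N$, $v\mapsto(x_iv)$, which is bijective by Gorenstein duality. We take for $\theta$ the image of this cycle under $H_1(L'^\flat)\simeq H_1(L^\flat)$.
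\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:adams}
Assume that $r\le1$, or that $W$ is the sum of a power of one variable and a polynomial in the others. Then for some $i$ we have $G_0(2a_i)=G_1(2a_i)=0$.
\end{lemma}

\begin{proof}
If $r\le1$, let $B$ be the set of all indices. Otherwise let $B$ consist of the index of the separated variable. The terms of $L$ indexed by $B$ form a direct summand $E=[E_1\xrightarrow{h}E_0]$. We have
\begin{equation}\label{eq:nojump}
h_{ik}h_{jl}\in J_{D-a_i-a_j}\cdot J\qquad\text{for }i,j,k,l\in B.
\end{equation}
This is clear if $B$ has one element or $r=0$. If $r=1$, it follows from Lemma \ref{lem:factor}, as the product has degree at least $2D-4a\ge D-a\ge\ell+a$.

The complex $E\otimes E$ is a summand of $L\otimes L$, and it is the direct sum of
\begin{align*}
E^+&=[\Lambda^2E_1\to E_1\otimes E_0\to\Sym^2E_0],\\
E^-&=[\Sym^2E_1\to E_1\otimes E_0\to\Lambda^2E_0].
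\end{align*}
Up to non-zero scalars, the first maps are restrictions of $1\otimes h$, and the second maps are $h\otimes1$ followed by the projections. Tensor the terms with $H_q(\sG)$ and take the part of degree $\sigma+2D-1$. We obtain complexes of finite dimensional vector spaces
\[
U_q^\pm\xrightarrow{\ \phi_q^\pm\ }V_q\xrightarrow{\ \chi_q^\pm\ }Z_q^\pm
\]
with a common middle term. They form the first page of a spectral sequence converging to the homology of $E^\pm\otimes\sG$ in that degree. By Lemma \ref{lem:compare}(1),
\[
\operatorname{im}\phi_q^\pm=\ker\chi_q^\pm\quad(q=0,1,2),\qquad \ker\phi_q^\pm\simeq\operatorname{coker}\chi_{q+1}^\pm\quad(q=0,1).
\]

The mixed compositions $\chi_q^\mp\phi_q^\pm$ are components of $h\otimes h$. Its entries are the maps
\[
h_{ik}h_{jl}\colon G_q(a_i+a_j)\to G_q(2D-a_k-a_l).
\]
By \eqref{eq:nojump} these are sums of maps that factor through $G_q(D)$, which is zero by \eqref{eq:pure}. Hence $\operatorname{im}\phi_q^+=\operatorname{im}\phi_q^-$ for $q\le2$. Let $v_q$ be the dimension of this space. For $q=0,1$ and both signs we get
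\[
\dim U_q^\pm-v_q=\dim Z_{q+1}^\pm-\dim V_{q+1}+v_{q+1}.
\]
Subtract the two equations. The symmetric and exterior squares differ by the diagonal terms, so
\[
-\sum_{i\in B}\dim G_q(2a_i)=\sum_{i\in B}\dim G_{q+1}(2D-2a_i).
\]
Both sides must be zero.
\end{proof}

\begin{proposition}\label{prop:CY}
Under \eqref{eq:large} and the assumption of Lemma \ref{lem:adams}, a graded automorphism of $S$ takes $I$ to $I'$.
\end{proposition}

\begin{proof}
The Koszul complex of $x$ on $\sG$ has $\tp\le\eta+\lambda+a-1<3\lambda$, by \eqref{eq:top} and Lemmas \ref{lem:koszul} and \ref{lem:cone}. So its $H_0$ and $H_1$ vanish in degrees at least $\sigma-1$. In those degrees $H_0(x;H_0\sG)$ vanishes, and $H_0(x;H_1\sG)$ is a quotient of $H_2(x;H_0\sG)$. Thus for $k\ge0$
\begin{equation}\label{eq:generation}
G_0(k)=P_1G_0(k-1),\qquad G_1(k)=P_1G_1(k-1)\ \text{ if }G_0(k-2)=0.
\end{equation}
Take $i$ as in Lemma \ref{lem:adams}. For every $j$ we have $D-a_j\ge2a_i$, so $G_0(D-a_j)=0$. The two terms of $L$ therefore give an exact sequence
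\begin{equation}\label{eq:les}
\bigoplus_jG_1(D-a_j)\to H_1(L\otimes_J\sG)_{\sigma+D-1}\to\bigoplus_jG_0(a_j)\to0.
\end{equation}
The middle term has dimension $N$ by Lemma \ref{lem:compare}(2).

Suppose $G_0(1)=0$. By \eqref{eq:generation} and Lemma \ref{lem:adams}, $G_0(k)=0$ for $k\ge1$ and $G_1(k)=0$ for $k\ge2a_i$. Then both direct sums in \eqref{eq:les} vanish, which is impossible. So $G_0(1)\ne0$. It occurs $N$ times in the last sum. Hence $\dim G_0(1)=1$, the other summands vanish, and the second map is an isomorphism.

By Lemma \ref{lem:compare}(2), the map $G_0(0)\to G_0(1)^N$, $v\mapsto(\theta_1v,\dots,\theta_Nv)$, is then bijective. So the multiplication $J_1\times J'_{\sigma-1}\to G_0(1)\simeq\bC$ is a perfect pairing.

Now $G_0(1)$ is the part of degree $\sigma$ of the ordinary tensor product of $J^{[1]}$ and $J'^{[-1]}$ over $A$. By Gorenstein duality for $J'$, an isomorphism $G_0(1)\simeq\bC$ defines an $A$-linear map $\alpha\colon J^{[1]}\to J'^{[1]}$ of degree zero. We have just shown that $\alpha$ is bijective in degree one. Its $A$-linearity gives \eqref{eq:star}, since both sides equal $\alpha(uvq)$. As $\sigma-\eta\geq 2D$, Proposition \ref{prop:lift} applies.
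\end{proof}

\section{Categorical Torelli theorems}\label{sec:torelli}

Throughout this section $X$ and $X'$ are smooth Fano weighted hypersurfaces of the same type.

\subsection{The case $D\nmid M$}

\begin{theorem}\label{thm:nonCY}
If $D\nmid M$, then a Fourier--Mukai type equivalence $\sA_X\simeq\sA_{X'}$ implies $X\simeq X'$.
\end{theorem}

\begin{proof}
Here $e=\gcd(D,M)<D$. If $e=D/2$, then $M\ge D/2$, so $N\ge D-2$ by Lemma \ref{lem:num}(1). For $D=4$ we have $N\ge4$, because $\dim X\ge3$. Now apply Proposition \ref{prop:cat}(1), Proposition \ref{prop:proper} and Lemma \ref{lem:MY}.
\end{proof}

\subsection{The Calabi--Yau case}
If $D\mid M$, the Serre functor of $\sA_X$ is the shift by $c=\sigma/D$.

\begin{lemma}\label{lem:range}
Suppose $D\mid M$. If $c\ge5$, then \eqref{eq:large} holds. If $c\le4$, then $X$ is a cubic of dimension $4$, $7$ or $10$, a quartic sixfold, or a quartic double fivefold.
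\end{lemma}

\begin{proof}
Write $M+D=kD$ with $k\ge2$. By \eqref{eq:weights},
\[
c=k(D-2)-\sum(b_j-1)\ge3D/2-4.
\]
So $c\le4$ forces $D\le5$, and the formula gives the list.

Let $c\ge5$. If $\lambda=D$, there is nothing to prove. Otherwise $D\ge8$ and $\lambda\le(r+1)D$, so $c\ge6r+5$ is sufficient. The displayed bound gives this for $r=1$ and $D\ge10$, for $r=2$ and $D\ge14$, and for $r\ge3$, where $D\ge10r$. The remaining types $(D;b_j)$ are $(8;2)$, $(9;3)$, $(12;2,3)$ and $(12;3,4)$. For the first three, $c\ge11$, $12$ and $17$ respectively. For the last one, $\lambda=31$ and $\sigma\ge180>6\lambda-D$.
\end{proof}

\begin{theorem}\label{thm:CY}
Suppose $D\mid M$ and $c\ge5$. Assume that $X$ is a cyclic cover of a weighted projective space, or that at most one weight lies strictly between $1$ and $D/2$. Then a Fourier--Mukai type equivalence $\sA_X\simeq\sA_{X'}$ implies $X\simeq X'$.
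\end{theorem}

\begin{proof}
By Lemma \ref{lem:range}, $\sigma/2>\kappa$. So Lemma \ref{lem:factor} shows that the Veronese subrings have no minimal generator of degree $\sigma/2$, and Proposition \ref{prop:cat}(2) gives $J^{(D)}\simeq J'^{(D)}$.

If $X$ is a double cover, then $D/2$ is a weight. Every other weight divides $D$ and is coprime to $D/2$, so it is at most $2$, and $r\le1$. If $X$ is a cover of degree $n\ge3$, then $W$ is the sum of $t^n$ and a polynomial in the other variables. So the assumption of Lemma \ref{lem:adams} holds in every case. We conclude by Proposition \ref{prop:CY} and Lemma \ref{lem:MY}.
\end{proof}

For three of the five remaining families, the covering structure gives a derivation of the Veronese subring, which replaces the bound on $c$.

\begin{proposition}\label{prop:low}
Let $X=\{t^D=f\}$ be a cubic of dimension $7$ or $10$, or a quartic sixfold. Then a Fourier--Mukai type equivalence $\sA_X\simeq\sA_{X'}$ implies $X\simeq X'$.
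\end{proposition}

\begin{proof}
Here $r=0$, $\lambda=D$ and $\sigma\ge\max(3D,D^2-1)$. By Proposition \ref{prop:cat}(1), we have an isomorphism $\psi\colon A=J^{(D)}\to J'^{(D)}$. By Lemma \ref{lem:K}, $H_0(K')$ and $H_1(K')$ vanish in degree $\sigma$. So the modules of K\"ahler differentials of $A$ and $J'$ agree in that degree. By Gorenstein duality, every derivation of $A$ of degree zero extends to $J'$.

The derivation $\xi=t\partial_t$ preserves $I$. Let $\xi'$ be the linear vector field preserving $I'$ that extends $\xi|_A$. Since $t^{D-1}\in I$, any product of $D-1$ elements of $\xi(A)$ is zero. For linear forms $u,v$ we have
\[
D\,u^D\xi'(v)=D\,u\,\xi'(u^{D-1}v)-(D-1)\,v\,\xi'(u^D).
\]
Hence $\xi'(S_1)S_D\subset S_1\xi'(S_D)$, and $\xi'(S_1)^{D-1}$ kills $J'_{D(D-1)}$. As $D^2-1\le\sigma$, this means that $\xi'(S_1)^{D-1}\subset I'$.

Linearly independent elements of $I'_{D-1}$ are coprime. So $\xi'(S_1)$ is spanned by one linear form $t'$, and $t'^{D-1}\in I'$. The field $\xi'$ is not nilpotent, so in suitable coordinates it is a multiple of $t'\partial_{t'}$. Complete $t'^{D-1}$ to a basis of eigenvectors of $I'_{D-1}$. The other basis elements are not divisible by $t'$, so they do not involve $t'$. Thus
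\[
J=R\otimes\bC[t]/(t^{D-1}),\qquad J'=R'\otimes\bC[t']/(t'^{D-1}),
\]
where $R,R'$ are complete intersections of forms of degree $D-1$, with socle degree $\sigma_0=\sigma-D+2\ge2D+2$. Comparing eigenvalues on $A$ gives $\xi'=t'\partial_{t'}$. The eigenspaces for $0$ and $1$ give a ring isomorphism $\psi\colon R^{(D)}\to R'^{(D)}$ and a compatible module isomorphism $\gamma\colon R^{[-1]}\to R'^{[-1]}$.

For $r=0$, the proofs of Lemma \ref{lem:koszul}, Proposition \ref{prop:lift} and Lemma \ref{lem:cone} only use that the rings are complete intersections of forms of degree $D-1$. So they apply to $R$ and $R'$. By Lemma \ref{lem:cone}, multiplication identifies the ordinary tensor product of $R'$ and $R'^{[-1]}$ over $R'^{(D)}$ with $R'$ in degree $\sigma_0-1$. Dually, every $R'^{(D)}$-linear map $R'^{[-1]}\to R'$ of degree one is multiplication by a linear form. Apply this to $\gamma(q)\mapsto\psi(uq)$ for $u\in R_1$. We get $\psi(uq)=\alpha(u)\gamma(q)$ for an injective linear map $\alpha\colon R_1\to R'_1$, which gives \eqref{eq:star}. By Proposition \ref{prop:lift}, $R\simeq R'$. So a linear change of coordinates takes $I$ to $I'$, and Lemma \ref{lem:MY} applies.
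\end{proof}

Theorems \ref{thm:nonCY} and \ref{thm:CY}, Lemma \ref{lem:range} and Proposition \ref{prop:low} together give the main result.

\begin{theorem}\label{thm:cyclic}
Let $X$ be a cyclic cover of a weighted projective space, other than a cubic fourfold or a quartic double fivefold. Then a Fourier--Mukai type equivalence $\sA_X\simeq\sA_{X'}$ implies $X\simeq X'$.\qed
\end{theorem}

\subsection{The case of cyclic cubic fourfolds}

\begin{proposition}\label{prop:cubic}
There are arbitrarily large sets of pairwise non-isomorphic smooth cyclic cubic fourfolds whose Kuznetsov components are related by Fourier--Mukai type equivalences.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive cube root of unity. We use the following facts from \cite{ACT}. The covering automorphism makes $\Lambda=H^4_{\mathrm{prim}}(X,\bZ)$ a free $\bZ[\zeta]$-module of rank $11$. The line $H^{3,1}$ lies in an eigenspace $\Lambda_\zeta\subset\Lambda\otimes\bC$. The periods of marked smooth cyclic cubic fourfolds fill an open subset of a $10$-dimensional ball in $\bP(\Lambda_\zeta)$.

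Fix a non-empty, relatively compact open subset $U$ of this set. The group $\mathrm O(\Lambda)$ acts properly discontinuously on the period domain. So each isomorphism class of cubic fourfolds accounts for a bounded number of points of $U$.

Consider the saturated submodules $\bZ[\zeta]v\subset\Lambda$ whose projection to $\Lambda_\zeta$ spans a point of $U$. They give distinct points of $U$. By counting primitive lattice points in an open cone of real dimension $22$, the number of those with $|v^2|\le b$ grows like $b^{11}$. So arbitrarily many of them share a value of $v^2$. The corresponding fourfolds have transcendental lattice $\bZ[\zeta]v$, which is a rescaled $A_2$ lattice determined by $v^2$.

For such a fourfold $X$, the algebraic part of the Mukai lattice of $\sA_X$ is even and indefinite of rank $22$. Its discriminant group is generated by two elements. It therefore contains a hyperbolic plane \cite[Corollary 1.13.5]{Nik}. By \cite[Corollary 1.7]{BLMNPS}, this implies $\sA_X\simeq\Db(\Sigma)$ for a K3 surface $\Sigma$. The equivalence is given by a universal family, so it is of Fourier--Mukai type. It identifies the transcendental lattices up to sign, and $\Sigma$ has Picard rank $20$. Such a surface is determined by its oriented transcendental lattice \cite{SI}. As $A_2$ has an isometry reversing the orientation, $\Sigma$ depends only on $v^2$.
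\end{proof}

\subsection{The case of quartic double fivefolds}
Here $c=3$, so \eqref{eq:large} fails. The covering variable does not appear in $J$, so the derivation used in Proposition \ref{prop:low} is not available either. We only obtain the analogue of \cite[Theorem 1.5]{DJR}, without the generality assumption.

\begin{proposition}\label{prop:fivefold}
Let $X,X'$ be smooth quartic double fivefolds. Suppose that a Fourier--Mukai type equivalence $\sA_X\simeq\sA_{X'}$ commutes with the covering involutions at the level of kernels. Then $X\simeq X'$.
\end{proposition}

\begin{proof}
The covering involution acts as $(2)[-1]$; see \cite[Proposition 6.1]{DJR}, where the grading shift appears as the rotation functor. So the equivalence commutes with $(2)$, and the proof of Proposition \ref{prop:cat}(1) works with $e=2$. Since $D=4$ and $N=6$, Proposition \ref{prop:proper} and Lemma \ref{lem:MY} apply.
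\end{proof}

\end{document}
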